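\documentclass[reqno]{amsart}

\usepackage{amssymb,amsfonts,mathtools}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\g}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}

\numberwithin{equation}{section}

\begin{document}

\title{Illposedness of $C^{2}$ vortex patches via the Cauchy integral}
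\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The boundary of a vortex patch keeps its $C^{1,\alpha}$ regularity for $0<\alpha<1$. Kiselev and Luo proved that this fails for $C^2$: there is a $C^2$ patch whose curvature is continuous at integer times and unbounded at all other times. We give a short proof of their theorem, including the persistence of $W^{2,p}$ regularity for $1<p<\infty$. The main point is that $\det(\gamma',\gamma'')$, where $\gamma$ is the Lagrangian parametrization of the boundary, solves an exact linear equation whose right-hand side is a single Cauchy integral.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Vortex patches}

We identify $\RR^2$ with $\CC$ and write the 2D Euler equations for the vorticity $\omega$ and the velocity $v$ as
\begin{equation}\label{eq:euler}
\p_t\omega+(v\cdot\nabla)\omega=0,
\qquad
\overline{v(z,t)}=\frac{i}{2\pi}\int_{\CC}\frac{\omega(\zeta,t)}{\zeta-z}\,dA(\zeta).
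\end{equation}
The second formula is the Biot--Savart law, and $dA$ is the area measure. A vortex patch is a weak solution
\begin{equation}\label{eq:patch}
\omega(\cdot,t)=2\pi\chi_{\Omega(t)},
\end{equation}
where $\Omega(t)$ is a bounded domain. The strength $2\pi$ is the one used in \cite{KL}; any other nonzero strength amounts to a rescaling of time.

By Yudovich's theorem \cite{Y}, each bounded domain $\Omega_0$ generates a unique solution of this form for all $t\in\RR$, and $\Omega(t)=X_t(\Omega_0)$, where $X_t$ is the flow of $v$. This paper concerns the curvature of $\p\Omega(t)$.

\subsection{Historical development}

Chemin \cite{Ch} proved that a $C^{1,\alpha}$ boundary, $0<\alpha<1$, stays in that class for all time, and Bertozzi and Constantin \cite{BC} gave a second proof; see also \cite[Section 8.3]{MB}. Outside the patch setting, the Euler equations are illposed in the integer spaces $C^k$, by the work of Bourgain and Li \cite{BL} and of Elgindi and Masmoudi \cite{EM}. The latter paper obtains illposedness from a linear singular integral that is unbounded on $L^\infty$.

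Kiselev and Luo \cite{KL} proved that patches are illposed in $C^2$. They found that the leading term in the evolution of the curvature is the Hilbert transform $\cH$, an operator that also governs small waves on a vorticity interface \cite{BH}. Their proof has two long parts. The first constructs $W^{2,p}$ solutions by a contraction argument, which requires bounds and Lipschitz estimates for the four integrals that make up the second derivative of the velocity. The second proves H\"older estimates for the linear and nonlinear error terms in the curvature equation, and removes a stretching term by means of an integrating factor and a commutator estimate.

Among later works, \cite{KL2} treats $\alpha$-SQG patches, and Lee \cite{L} proves local wellposedness of Euler patches in classes between $C^1$ and $C^{1,\alpha}$. Cantero and Maga\~na \cite{CM} study the $C^2$ question for aggregation patches and for other linear transforms of the Newtonian gradient. We have not compared our method with that of \cite{CM}; the comparisons below refer to \cite{KL}.

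\subsection{Main results}

We use the same classes of domains as \cite{KL}.

\begin{definition}
A bounded domain is of class $C^2$ (respectively $W^{2,p}$) if its boundary is a rectifiable Jordan curve whose arc-length parametrization is a periodic $C^2$ (respectively $W^{2,p}$) function.
\end{definition}

The next two theorems are due to Kiselev and Luo \cite[Theorems 1.2 and 1.4, Remark 1.5(3)]{KL}. Our contribution is their proof.

\begin{theorem}\label{thm:persistence}
Let $1<p<\infty$. If $\Omega_0$ is a $W^{2,p}$ domain, then so is $\Omega(t)$ for every $t\in\RR$.
\end{theorem}

\begin{theorem}\label{thm:ill}
There is a $C^2$ domain $\Omega_0$ such that $\Omega(t)$ is not a $W^{2,\infty}$ domain for any $t\in\RR\setminus\ZZ$. The domain $\Omega(t)$ is $W^{2,p}$ for all $p<\infty$ and $t\in\RR$, and it is $C^2$ exactly when $t\in\ZZ$.
\end{theorem}

\begin{remark}
\hfill
\begin{enumerate}
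\item Since $W^{2,\infty}=C^{1,1}$ in one variable, Theorem \ref{thm:ill} gives illposedness in both $C^2$ and $C^{1,1}$.

\item The proof determines which $C^2$ patches lose regularity. At a noninteger time, the curvature is bounded if and only if the Hilbert transform of the initial curvature, taken with respect to arc length, is bounded. See Corollary \ref{cor:criterion}.

\item Apart from textbook analysis, we use only the global $C^{1,\alpha}$ theorem of \cite{Ch,BC} and the boundedness of $\cH$ on $L^p$ and on H\"older spaces. These are also used in \cite{KL}. No result of \cite{KL} is assumed.
\end{enumerate}
\end{remark}

\subsection{Outline of the proof}

Let $\g(\xi,t)$ be the Lagrangian parametrization of the boundary, and let $u=\p_\xi\g$. In complex form, the contour dynamics equation reads
\[
\p_t\bar\g=\tfrac12\,\cC\bar\g,
\qquad
\cC f(\xi)=\int_{\TT}\frac{f(\eta)-f(\xi)}{\g(\eta)-\g(\xi)}\,u(\eta)\,d\eta .
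\]
The operator $\cC$ commutes with $u^{-1}\p_\xi$, so differentiating the equation produces no new integral operators. We use this twice.

One derivative gives an equation for $u$. Gronwall's inequality, applied to the $L^p$ norm of $u(\cdot+h)-u$, then proves Theorem \ref{thm:persistence}. The estimate is made directly on the known $C^{1,\alpha}$ solution, so there is no solution to construct and no continuation argument.

For the second derivative, we replace the curvature $\kappa$ by
\[
\mu=|u|^3\kappa=\det(\p_\xi\g,\p_\xi^2\g).
\]
This quantity is unchanged by area-preserving linear maps, so one expects the local strain to drop out of its equation. Indeed, a four-line computation gives the exact identity
\begin{equation}\label{eq:intro}
\p_t\mu=\re\big[u^3\,\cC(u^{-3}\mu)\big].
\end{equation}
There is no stretching term and no nonlinear error term. The right-hand side is $-\pi\cH\mu$ plus one weakly singular integral of $\mu$. Duhamel's formula then shows that $\mu(t)-\cos(\pi t)\mu_0+\sin(\pi t)\cH\mu_0$ is H\"older continuous, and it remains to choose a continuous $\mu_0$ for which $\cH\mu_0$ is unbounded.

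This last step, including the use of the explicit group generated by $\cH$ and of an odd logarithmic profile, follows \cite{KL}. The complex form of the velocity is classical (see \cite[Section 3]{HMV}), as is the rule for differentiating a Cauchy integral \cite{G}. The quantity $\mu$ is the cube of the affine arc-length density, and the corresponding power law between stretching and curvature of material lines is well known \cite{T}. Propagating regularity by shifting Lagrangian labels is in the spirit of Ebin and Marsden \cite{EbM}. What we add is the identity \eqref{eq:intro} and the difference estimate, which replace the two long parts of \cite{KL}.

\subsection{Organization of the paper}
\begin{enumerate}
\item Section \ref{sec:cauchy} states the classical results we use and proves three lemmas about $\cC$ on a fixed curve.
\item Section \ref{sec:global} proves Theorem \ref{thm:persistence}.
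\item Section \ref{sec:curvature} derives \eqref{eq:intro}.
\item Section \ref{sec:ill} proves Theorem \ref{thm:ill}.
\end{enumerate}

\section{The Cauchy integral on \texorpdfstring{$C^{1,\alpha}$}{C1a} curves}\label{sec:cauchy}

\subsection{Preliminaries}

Function spaces are taken on $\TT=\RR/2\pi\ZZ$. We write $|\xi-\eta|$ for the distance on $\TT$ and a prime for $\p_\xi$. A \emph{proper parametrization} is an injective $C^1$ map $\g:\TT\to\CC$, oriented counterclockwise, whose derivative
\[
u:=\g'
\]
does not vanish. For $0<\alpha<1$ and $M\ge1$, let $A^\alpha_M$ be the set of proper parametrizations with
\begin{equation}\label{eq:class}
\|\g\|_{C^{1,\alpha}}\le M,
\qquad
|\g(\xi)-\g(\eta)|\ge M^{-1}|\xi-\eta|\quad\text{for all }\xi,\eta\in\TT.
\end{equation}
These bounds imply $M^{-1}\le|u|\le M$. By compactness, every proper parametrization of class $C^{1,\alpha}$ lies in some $A^\alpha_M$.

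Given a proper parametrization $\g_0$ of $\p\Omega_0$, we parametrize $\p\Omega(t)$ by
\[
\g(\xi,t)=X_t(\g_0(\xi)).
\]
The global regularity theorem for patches takes the following form.

\begin{theorem}[{\cite{Ch,BC}; see \cite[Section 8.3]{MB}}]\label{thm:classical}
Let $0<\alpha<1$ and let $\g_0\in C^{1,\alpha}$ be a proper parametrization. For every $T>0$ there is $M$ such that $\g(\cdot,t)\in A^\alpha_M$ for all $|t|\le T$.
\end{theorem}

The periodic Hilbert transform
\[
\cH f(\xi)=\frac1{2\pi}\lim_{\ep\to0}\int_{|\eta-\xi|>\ep}f(\eta)\cot\frac{\xi-\eta}{2}\,d\eta
\]
is the Fourier multiplier $-i\sgn n$. By the theorem of M.~Riesz, for $1<p<\infty$ and $f\in L^p$ the limit exists in $L^p$, and $\cH$ is bounded on $L^p$. By the theorem of Privalov, $\cH$ is bounded on $C^\beta$ for $0<\beta<1$. See \cite{Z} for both.

\subsection{Comparison with the Hilbert transform}

For the rest of this section we fix $\g\in A^\alpha_M$ and $1<p<\infty$. Constants $C$ depend only on $\alpha$, $M$ and $p$. Define
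\[
\cC_\ep f(\xi)=\int_{|\eta-\xi|>\ep}\frac{f(\eta)-f(\xi)}{\g(\eta)-\g(\xi)}\,u(\eta)\,d\eta,
\qquad
\cC f=\lim_{\ep\to0}\cC_\ep f .
\]
For $0<|y|\le\pi$ we have
\begin{equation}\label{eq:m}
\frac{u(\xi+y)}{\g(\xi+y)-\g(\xi)}=\frac{m(\xi,y)}{y},
\qquad
m(\xi,y):=\frac{u(\xi+y)}{\int_0^1u(\xi+\tau y)\,d\tau}.
\end{equation}
By \eqref{eq:class}, the denominator of $m$ has modulus at least $M^{-1}$ and differs from the numerator by at most $M|y|^\alpha$. Hence $|m-1|\le C|y|^\alpha$. In particular, for $f\in C^\alpha$ we have the absolutely convergent representation
\begin{equation}\label{eq:Cm}
\cC f(\xi)=\int_{-\pi}^{\pi}\frac{f(\xi+y)-f(\xi)}{y}\,m(\xi,y)\,dy,
\qquad
\|\cC f\|_{L^\infty}\le C\|f\|_{C^\alpha}.
\end{equation}

For $j\in\{0,3\}$, let $K_jf(\xi)=\int_\TT k_j(\xi,\eta)f(\eta)\,d\eta$, where
\[
k_j(\xi,\eta)=\Big(\frac{u(\xi)}{u(\eta)}\Big)^{j}\frac{u(\eta)}{\g(\eta)-\g(\xi)}-\frac12\cot\frac{\eta-\xi}{2}.
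\]

\begin{lemma}\label{lem:hilbert}
For $j\in\{0,3\}$ we have
\begin{equation}\label{eq:kernel}
|k_j(\xi,\eta)|\le C|\xi-\eta|^{\alpha-1}.
\end{equation}
For $f\in L^p$, the limit $\cC f$ exists in $L^p$, $\|\cC f\|_{L^p}\le C\|f\|_{L^p}$, and
\begin{equation}\label{eq:split}
u^j\,\cC(u^{-j}f)=-\pi\cH f+K_jf-i\pi f .
\end{equation}
\end{lemma}

\begin{proof}
Put $\eta=\xi+y$ with $|y|\le\pi$. Both $m(\xi,y)$ and $u(\xi)/u(\eta)$ equal $1+O(|y|^\alpha)$, and $\frac12\cot\frac y2=\frac1y+O(1)$. This proves \eqref{eq:kernel}. By Young's inequality, $K_j$ is bounded on $L^p$ and is the norm limit of its truncations. Now
\[
u^j\cC_\ep(u^{-j}f)(\xi)=\int_{|\eta-\xi|>\ep}\Big(\frac12\cot\frac{\eta-\xi}{2}+k_j(\xi,\eta)\Big)f(\eta)\,d\eta-c_\ep(\xi)f(\xi),
\]
where, since the cotangent is odd,
\[
c_\ep(\xi)=\int_{|\eta-\xi|>\ep}\frac{u(\eta)\,d\eta}{\g(\eta)-\g(\xi)}=\int_{|\eta-\xi|>\ep}k_0(\xi,\eta)\,d\eta .
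\]
The second expression converges uniformly in $\xi$ by \eqref{eq:kernel}. The first shows that the limit is the principal value of $\oint d\zeta/(\zeta-z)$ at a point $z$ of a counterclockwise $C^1$ Jordan curve, which is the half residue $i\pi$. The remaining assertions follow from the theorem of M.~Riesz.
\end{proof}

\subsection{Derivatives and differences}

We first check that $\cC$ commutes with $u^{-1}\p_\xi$. No derivative of $u$ is needed for this.

\begin{lemma}\label{lem:commute}
If $f\in W^{1,p}$, then $\cC f\in W^{1,p}$ and $(\cC f)'=u\,\cC(f'/u)$.
\end{lemma}

\begin{proof}
Since $\cC$ is bounded on $L^p$, we may assume by density that $f\in C^1$. Then
\[
F(\xi,\eta)=\frac{f(\eta)-f(\xi)}{\g(\eta)-\g(\xi)}
\]
is bounded. Off the diagonal it is $C^1$ and satisfies
\[
\frac{\p_\xi F}{u(\xi)}+\frac{\p_\eta F}{u(\eta)}=\frac{(f'/u)(\eta)-(f'/u)(\xi)}{\g(\eta)-\g(\xi)} .
\]
Differentiate $\cC_\ep f(\xi)=\int_{\xi+\ep}^{\xi+2\pi-\ep}F(\xi,\eta)u(\eta)\,d\eta$ and use this identity to replace $\p_\xi F$. The result is
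\[
(\cC_\ep f)'(\xi)=u(\xi)\,\cC_\ep(f'/u)(\xi)+\Big[F(\xi,\eta)\big(u(\eta)-u(\xi)\big)\Big]_{\eta=\xi+\ep}^{\eta=\xi+2\pi-\ep}.
\]
The last term is $O(\ep^\alpha)$ uniformly in $\xi$. Let $\ep\to0$ and apply Lemma \ref{lem:hilbert}.
\end{proof}

Next we estimate the differences $\Delta_hf(\xi)=f(\xi+h)-f(\xi)$.

\begin{lemma}\label{lem:difference}
For $f\in C^\alpha$ and $h\in\RR$,
\[
\|\Delta_h\cC f\|_{L^p}\le C\|\Delta_hf\|_{L^p}+C\|f\|_{C^\alpha}\|\Delta_hu\|_{L^p}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Cm}, with $\Delta_h$ acting on the variable $\xi$,
\[
\Delta_h\cC f(\xi)=\cC\Delta_hf(\xi)+\int_{-\pi}^{\pi}\frac{f(\xi+h+y)-f(\xi+h)}{y}\,\Delta_hm(\xi,y)\,dy .
\]
Lemma \ref{lem:hilbert} bounds the first term. In \eqref{eq:m}, the numerator of $m$ is bounded and the denominator is bounded away from zero, so
\[
|\Delta_hm(\xi,y)|\le C|\Delta_hu(\xi+y)|+C\int_0^1|\Delta_hu(\xi+\tau y)|\,d\tau .
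\]
Thus $\|\Delta_hm(\cdot,y)\|_{L^p}\le C\|\Delta_hu\|_{L^p}$ for each $y$. The quotient in front of $\Delta_hm$ has modulus at most $\|f\|_{C^\alpha}|y|^{\alpha-1}$, and Minkowski's inequality completes the proof.
\end{proof}

\section{Global \texorpdfstring{$W^{2,p}$}{W2p} regularity}\label{sec:global}

We now let the curve move. The operators $\cC$ and $K_j$ are those of $\g(\cdot,t)$. We work on an arbitrary interval $|t|\le T$ and allow constants to depend also on $\g_0$ and $T$. By Theorem \ref{thm:classical}, the estimates of Section \ref{sec:cauchy} hold uniformly on this interval.

\subsection{Evolution of the tangent}

\begin{lemma}\label{lem:tangent}
Let $\g_0\in C^{1,\alpha}$ be a proper parametrization. Then $u$ and $q:=\frac12\cC(\bar u/u)$ are continuous in $(\xi,t)$, and
\begin{equation}\label{eq:tangent}
\p_t\bar u=qu .
\end{equation}
\end{lemma}

\begin{proof}
The map $\g$ is continuous in $(\xi,t)$, and the curves $\g(\cdot,t)$, $|t|\le T$, lie in a compact subset of $C^1$. Hence $u$ is continuous. So is $q$, by dominated convergence in \eqref{eq:Cm}.

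For $z$ outside the closure of $\Omega(t)$, equations \eqref{eq:euler}--\eqref{eq:patch} and Green's formula give
\[
\overline{v(z,t)}=i\int_{\Omega(t)}\frac{dA(\zeta)}{\zeta-z}=\frac12\oint_{\p\Omega(t)}\frac{\bar\zeta-\bar z}{\zeta-z}\,d\zeta .
\]
The velocity is continuous and the last integrand has modulus one, so we may let $z\to\g(\xi,t)$. This yields the contour dynamics equation
\begin{equation}\tag{CDE}\label{eq:CDE}
\p_t\bar\g=\tfrac12\,\cC\bar\g .
\end{equation}
By Lemma \ref{lem:commute}, the $\xi$-derivative of the right-hand side is the continuous function $qu$. Integrating \eqref{eq:CDE} in time and differentiating in $\xi$ proves \eqref{eq:tangent}.
\end{proof}

\subsection{Persistence of \texorpdfstring{$W^{2,p}$}{W2p} regularity}

\begin{proposition}\label{prop:sobolev}
Let $1<p<\infty$ and let $\g_0\in W^{2,p}$ be a proper parametrization. Then $t\mapsto u(\cdot,t)$ is a locally Lipschitz map from $\RR$ to $W^{1,p}$.
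\end{proposition}

\begin{proof}
We have $\g_0\in C^{1,\alpha}$ with $\alpha=1-\frac1p$. By \eqref{eq:class},
\[
\|\bar u/u\|_{C^\alpha}\le C,\qquad |\Delta_h(\bar u/u)|\le C|\Delta_hu| .
\]
So $|q|\le C$ by \eqref{eq:Cm}, and $\|\Delta_hq\|_{L^p}\le C\|\Delta_hu\|_{L^p}$ by Lemma \ref{lem:difference}. It follows from \eqref{eq:tangent} that, for $-T\le t_1\le t_2\le T$,
\begin{equation}\label{eq:gronwall}
\|\Delta_hu(t_2)-\Delta_hu(t_1)\|_{L^p}\le\int_{t_1}^{t_2}\|\Delta_h(qu)\|_{L^p}\,dt\le C\int_{t_1}^{t_2}\|\Delta_hu\|_{L^p}\,dt .
\end{equation}
Gronwall's inequality gives
\[
\|\Delta_hu(t)\|_{L^p}\le e^{CT}\|\Delta_hu(0)\|_{L^p}\le e^{CT}|h|\,\|\g_0''\|_{L^p}.
\]
Since $p>1$, this means that $u(t)$ is bounded in $W^{1,p}$. Dividing \eqref{eq:gronwall} by $|h|$ and letting $h\to0$, we get $\|u'(t_2)-u'(t_1)\|_{L^p}\le C(t_2-t_1)$. The same bound for $u$ follows from \eqref{eq:tangent}.
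\end{proof}

To pass to arc length, let $\g\in W^{2,p}$ be a proper parametrization. Write $u=ge^{i\theta}$ with $g=|u|$, and set
\begin{equation}\label{eq:mu}
\mu:=\im(\bar uu')=g^2\theta'=g^3\kappa .
\end{equation}
Here $\kappa=\theta'/g$ is the signed curvature. Arc length is a $C^1$ change of variable with positive derivative $g$, and the arc-length parametrization has first derivative $e^{i\theta}$ and second derivative $i\kappa e^{i\theta}$. Therefore, for $1<r\le\infty$, the enclosed domain $\Omega$ satisfies
\begin{equation}\label{eq:dictionary}
\Omega\text{ is }W^{2,r}\iff\mu\in L^r,
\qquad
\Omega\text{ is }C^2\iff\mu\in C(\TT),
\end{equation}
where functions that agree almost everywhere are identified.

\begin{proof}[Proof of Theorem \ref{thm:persistence}]
Apply Proposition \ref{prop:sobolev} to a constant speed parametrization of $\p\Omega_0$. Then $\mu(t)\in L^p$ for every $t$, and \eqref{eq:dictionary} applies.
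\end{proof}

\section{The curvature equation}\label{sec:curvature}

Recall that a Lipschitz function of $t$ with values in a reflexive Banach space is differentiable almost everywhere and is the Bochner integral of its derivative \cite{DU}. Time derivatives below are understood in this sense.

\begin{proposition}\label{prop:curvature}
Let $1<p<\infty$ and let $\g_0\in W^{2,p}$ be a proper parametrization. Then $t\mapsto\mu(\cdot,t)$ is locally Lipschitz with values in $L^p$, and for almost every $t$,
\begin{equation}\label{eq:curvature}
\p_t\mu=\re\big[u^3\,\cC(u^{-3}\mu)\big]=-\pi\cH\mu+\re K_3\mu .
\end{equation}
\end{proposition}

\begin{proof}
By Proposition \ref{prop:sobolev}, equation \eqref{eq:tangent} holds in $W^{1,p}$ for almost every $t$. By Lemma \ref{lem:commute}, $q(\cdot,t)\in W^{1,p}$. The real bilinear map $(a,b)\mapsto\im(\bar ab')$ is bounded from $W^{1,p}\times W^{1,p}$ to $L^p$. Hence $\mu$ is locally Lipschitz in $L^p$, and the product rule gives
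\[
\p_t\mu=\im\big[quu'+\bar u\,\overline{(qu)'}\,\big]
=\im\big[quu'+\overline{quu'}+\overline{q'u^2}\,\big]
=-\im(q'u^2).
\]
Since $(\bar u/u)'=(\bar u'u-\bar uu')/u^2=-2i\mu/u^2$, Lemma \ref{lem:commute} shows that
\[
q'=-iu\,\cC(u^{-3}\mu).
\]
These two formulas give the first equality in \eqref{eq:curvature}. The second is the real part of \eqref{eq:split} with $j=3$, because $\mu$ is real.
\end{proof}

\begin{remark}
Written for $\kappa=g^{-3}\mu$, equation \eqref{eq:curvature} acquires the stretching term $-3(\p_tg/g)\kappa$. The curvature equation in the arXiv version of \cite{KL} has a different constant in this term and the opposite sign in front of $\cH$. Neither difference affects the argument there: the stretching term is removed by an integrating factor, and the sign of $\cH$ changes with the direction of time.
\end{remark}

\section{Illposedness in \texorpdfstring{$C^2$}{C2}}\label{sec:ill}

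It is enough to use \eqref{eq:curvature} for one exponent. We take $p=4$ and $\alpha=\frac34$.

\subsection{H\"older estimate of the remainder}

Any positive H\"older exponent will do, so a crude estimate suffices.

\begin{lemma}\label{lem:smoothing}
If $\g\in A^{3/4}_M$, then $\|K_3f\|_{C^{1/8}}\le C\|f\|_{L^4}$, with $C$ depending only on $M$.
\end{lemma}

\begin{proof}
Let $\|f\|_{L^4}=1$. By \eqref{eq:kernel} and H\"older's inequality,
\begin{equation}\label{eq:near}
\int_{|\eta-\xi|\le r}|k_3(\xi,\eta)f(\eta)|\,d\eta\le C\Big(\int_0^ry^{-1/3}\,dy\Big)^{3/4}\le Cr^{1/2}.
\end{equation}
The choice $r=\pi$ bounds $\|K_3f\|_{L^\infty}$. It remains to estimate $\Delta_hK_3f$ for $0<h\le\frac1{16}$. Put $r=h^{1/4}$, so that $r\ge2h$.

The region $|\eta-\xi|\le r$ contributes at most $Cr^{1/2}$, by \eqref{eq:near} applied at $\xi$ with radius $r$ and at $\xi+h$ with radius $2r$. In the region $|\eta-\xi|>r$ we treat separately the two quotients in
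\[
k_3(\xi,\eta)=\frac{u(\xi)^3u(\eta)^{-2}}{\g(\eta)-\g(\xi)}-\frac{\cos\frac{\eta-\xi}2}{2\sin\frac{\eta-\xi}2}.
\]
Their numerators and denominators are bounded, and change by at most $Ch^{3/4}$ when $\xi$ is replaced by $\xi+h$. At both points the denominators have modulus at least $r/C$. Thus $|k_3(\xi+h,\eta)-k_3(\xi,\eta)|\le Ch^{3/4}r^{-2}$ in this region. Altogether,
\[
|\Delta_hK_3f(\xi)|\le Cr^{1/2}+Ch^{3/4}r^{-2}\le Ch^{1/8}. \qedhere
\]
\end{proof}

\subsection{The curvature up to a H\"older function}

We write $\mu_0=\mu(\cdot,0)$.

\begin{theorem}\label{thm:formula}
Let $\g_0\in W^{2,4}$ be a proper parametrization. Then for every $t\in\RR$,
\begin{equation}\label{eq:formula}
\mu(t)=\cos(\pi t)\,\mu_0-\sin(\pi t)\,\cH\mu_0+R(t),
\end{equation}
where $R(t)$ is bounded in $C^{1/8}$ on bounded time intervals.
\end{theorem}

\begin{proof}
The group $e^{-\pi t\cH}$ has the multiplier $e^{i\pi t\sgn n}$, so
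\begin{equation}\label{eq:group}
e^{-\pi t\cH}f=\cos(\pi t)f-\sin(\pi t)\cH f+\frac{1-\cos(\pi t)}{2\pi}\int_\TT f\,d\xi .
\end{equation}
It is therefore bounded on $L^4$ and on $C^{1/8}$, uniformly in $t$. Proposition \ref{prop:curvature} and Duhamel's formula give, in $L^4$,
\[
\mu(t)=e^{-\pi t\cH}\mu_0+\int_0^te^{-\pi(t-\tau)\cH}\,\re(K_3\mu)(\tau)\,d\tau .
\]
For $|\tau|\le T$, the function $\mu(\tau)$ is bounded in $L^4$ and $\g(\cdot,\tau)$ lies in a fixed $A^{3/4}_M$. By Lemma \ref{lem:smoothing}, the integrand lies in a fixed closed ball of $C^{1/8}$. Such a ball is a closed convex subset of $L^4$, so the integral has $C^{1/8}$ norm at most $C|t|$. Take $R(t)$ to be this integral plus the constant term in \eqref{eq:group} for $f=\mu_0$.
\end{proof}

\begin{corollary}\label{cor:criterion}
Let $\g_0\in C^2$ be a proper parametrization of $\p\Omega_0$. Then $\Omega(t)$ is $C^2$ for every $t\in\ZZ$. For each $t\notin\ZZ$, the domain $\Omega(t)$ is $W^{2,\infty}$ if and only if $\cH\mu_0\in L^\infty$, and it is $C^2$ if and only if $\cH\mu_0\in C(\TT)$.
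\end{corollary}

\begin{proof}
In \eqref{eq:formula}, both $\mu_0$ and $R(t)$ are continuous, and $\sin(\pi t)=0$ exactly for $t\in\ZZ$. Now use \eqref{eq:dictionary}.
\end{proof}

If $\g_0$ has constant speed, then $\mu_0$ is a constant multiple of the initial curvature, which gives the criterion stated in the introduction.

\subsection{Proof of \texorpdfstring{$C^2$}{C2} illposedness}

\begin{proof}[Proof of Theorem \ref{thm:ill}]
Define $\phi\in C^2([-\frac12,\frac12])$ by $\phi(0)=\phi'(0)=\phi''(0)=0$ and
\[
\phi''(\xi)=\frac{\sgn\xi}{\ln(1/|\xi|)}\qquad\text{for }0<|\xi|\le\tfrac12 .
\]
Extend the graph $\g_0(\xi)=\xi+i\phi(\xi)$, $|\xi|\le\frac12$, in any way to a proper parametrization $\g_0\in C^2(\TT)$, and let $\Omega_0$ be the enclosed $C^2$ domain. By \eqref{eq:mu}, $\mu_0=\phi''$ on $[-\frac12,\frac12]$. In view of Theorem \ref{thm:persistence} and Corollary \ref{cor:criterion}, we only have to show that $\cH\mu_0\notin L^\infty$.

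The Poisson integral of $\cH\mu_0$ is the conjugate Poisson integral of $\mu_0$. Its value at the point $r\in(0,1)$ of the unit disk is
\[
-\frac1\pi\int_{-\pi}^{\pi}\frac{r\sin\eta}{1-2r\cos\eta+r^2}\,\mu_0(\eta)\,d\eta .
\]
The contribution of $|\eta|>\frac12$ stays bounded as $r\to1$. For $0<|\eta|\le\frac12$ the integrand is nonnegative and tends to
\[
\frac{\cot(|\eta|/2)}{2\ln(1/|\eta|)},
\]
which is not integrable at $0$. By Fatou's lemma, the Poisson integral of $\cH\mu_0$ tends to $-\infty$ as $r\to1$. Hence $\cH\mu_0\notin L^\infty$.
\end{proof}

\end{document}
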